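# Bounded axisymmetric Navier–Stokes flows past a cone: beyond the angle and parity restrictions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Pan, Yang, Zeng, Zhang and Zhao constructed global bounded axisymmetric Navier–Stokes flows outside a double cone. They assumed that the angle satisfies $\alpha\le\pi/6$, that the data have even-odd-odd symmetry, and that $r|v_{0,\theta}|\le 1/100$. We improve all three hypotheses, still with no size restriction on the meridional velocity. For symmetric data we allow every $\alpha<\pi/2$. For $\alpha\le\pi/\sqrt{22}\approx38^\circ$ we need no symmetry. In both cases the bound on the swirl depends only on $\alpha$. For $\alpha\le\pi/6$ we replace $1/100$ by $1/(2\alpha^2)$ with symmetry and by $1/(20\alpha)$ without it. We also show that $H^2$ regularity can fail without symmetry.

## 1. Introduction

Let $(r,\theta,z)$ and $(\rho,\phi,\theta)$ be cylindrical and spherical coordinates, so that $r=\rho\sin\phi$. For $I=(\phi_1,\phi_2)$ with $0<\phi_1<\phi_2<\pi$, put
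$$D=\{x\in\mathbb R^3:\ 0<\rho<1,\ \phi\in I\}.$$
When $I=(\frac\pi2-\alpha,\frac\pi2+\alpha)$ this is $D_\alpha=\{\rho<1,\ |z|<r\tan\alpha\}$. Writing $\omega=\operatorname{curl}v$, we consider the Navier–Stokes equations with the Navier–Hodge–Lions slip condition:
$$
\begin{gathered}
\partial_tv+v\cdot\nabla v+\nabla P=\Delta v,\qquad \operatorname{div}v=0\quad\text{in }D,\\
v\cdot n=0,\quad \omega\times n=0\quad\text{on }\partial D,\qquad v(0)=v_0.
\end{gathered}\tag{1.1}
$$
An axisymmetric field on $D_\alpha$ is *symmetric* (even-odd-odd) if $v_r$ is even in $z$ and $v_\theta,v_z$ are odd in $z$.

### Previous results

To my knowledge, the best result for (1.1) is due to Li, Pan, Yang, Zeng, Zhang and Zhao [1]. For $\alpha\le\pi/6$ and symmetric data in a class of compatible $C^2(\overline{D_\alpha})$ fields with $r|v_{0,\theta}|\le1/100$, they obtain a global bounded solution in $L^2_tH^2_x\cap H^1_tL^2_x$. It is unique among symmetric solutions. They express the hope of removing the angle and symmetry restrictions.

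Li, Yang and Zhang [2] treat the Navier total-slip condition instead. They replace parity by zero angular momentum, and still require $\alpha\le\pi/6$ and small swirl. Zhang [3] treats arbitrary data in a special cusp domain.

In $\mathbb R^3$ it is open whether an absolute bound on $|rv_{0,\theta}|$ suffices. The thresholds of Lei–Zhang [4], Wei [5] and Palasek [6] depend on the other components of the data.

### New results

Call $v_0$ *admissible* if it is axisymmetric and divergence free, $v_0\cdot n=0$ on $\partial D$, and
$$v_0\in H^1(D),\qquad v_{0,\theta}\in L^\infty(D),\qquad \omega_{0,\theta}\in L^4(D).$$
The data of [1] are admissible.

A *strong solution* on $(0,T)$ is a pair $v,P\in L^2_tH^1_x$ with $\partial_tv,\ \Delta v,\ \rho\nabla^2v\in L^2_{t,x}$ that satisfies (1.1) almost everywhere and in the sense of traces. It need not be axisymmetric. The strong solutions of [1] are strong in this sense.

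Call $v_0$ *globally regular* if (1.1) has an axisymmetric strong solution for all time such that
$$
\|v\|_{L^\infty(D\times(0,\infty))}+\sup_{t}\|v(t)\|_{H^1}+\big\|(v,\nabla v,\partial_tv,\Delta v,\rho\nabla^2v,P,\nabla P)\big\|_{L^2(D\times(0,\infty))}\le C,\tag{1.2}
$$
$$
\|v(t)\|_2^2+2\int_0^t\|\omega\|_2^2\,dt'=\|v_0\|_2^2,\tag{1.3}
$$
and every strong solution with datum $v_0$ has velocity $v$. In our results, $C$ depends only on $D$ and the three norms in the definition of admissibility.

**Theorem 1.** *For each $\alpha\in(0,\pi/2)$ there is $M(\alpha)>0$ such that an admissible $v_0$ on $D_\alpha$ is globally regular in each of the following cases.*

| | angle | parity of $v_0$ | bound on $\lVert rv_{0,\theta}\rVert_\infty$ |
|---|---|---|---|
| (a) | $0<\alpha<\pi/2$ | symmetric | $M(\alpha)$ |
| (b) | $0<\alpha\le\pi/\sqrt{22}$ | none | $M(\alpha)$ |
| (c) | $0<\alpha\le\pi/6$ | none | $1/(20\alpha)$ |
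| (d) | $0<\alpha\le\pi/6$ | symmetric | $1/(2\alpha^2)$ |

*In cases (a) and (d) the solution is symmetric, and if $\alpha\le\pi/3$ then also $\|\nabla^2v\|_{L^2(D\times(0,\infty))}\le C$.*

In the setting of [1], the threshold thus rises from $0.01$ to more than $1.8$. The thresholds in (c) and (d) tend to infinity as $\alpha\to0$.

Parts (a) and (b) follow from a spectral criterion. For an interval $J\Subset(0,\pi)$, define $\kappa(J)>0$ by
$$(\kappa(J)+\tfrac12)^2=\text{the first Dirichlet eigenvalue of }-\partial_\phi^2+\frac{3}{4\sin^2\phi}\ \text{ on }J.$$
We treat two cases in parallel:

- In the *general case*, $J=I$.
- In the *symmetric case*, $D=D_\alpha$, the datum is symmetric, and $J=(\frac\pi2-\alpha,\frac\pi2)$.

**Theorem 2.** *If $\kappa(J)>2$, there is $M>0$, depending only on $J$, such that every admissible $v_0$ with $\|rv_{0,\theta}\|_\infty\le M$ is globally regular. The condition $\kappa(J)>2$ holds if $|J|\le2\pi/\sqrt{22}$, and also if $J\subset(0,\pi/2)$.*

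In particular, no parity is needed for flow between a flat plate and a cone of any aperture.

The weight $\rho$ in (1.2) cannot in general be dropped.

**Theorem 3.** *In the general case of Theorem 2, let $v_0=r^{-1}g(\rho)e_\theta$, where $g\in C_c^\infty(0,1)$, $0\le g\le M$ and $g\not\equiv0$. Then $v(t)\notin H^2(D)$ for every $t>0$. Hence this smooth datum, which satisfies the boundary conditions, has no strong solution in $L^2_tH^2_x$ on any time interval.*

We do not remove the bound on the swirl at a fixed angle. We also do not treat non-symmetric data when $\kappa(I)\le2$.

### Method

The main step is a Lyapunov functional comparable to
$$\int\big[\Phi(\rho^3\Omega/\delta)+\Gamma^4\big]\rho^{-3p}\,dx,\qquad \Omega=\omega_\theta/r,\quad \Gamma=rv_\theta .$$
Here $\Phi$ is quadratic near zero and grows like $|y|^p$ at infinity.

- For large vorticity the weight cancels, so the transport term is of relative size $\delta$ however large the flow is.
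- The quadratic part lets us estimate the swirl forcing without differentiating $\Gamma$.
- Taking $p$ close to $1$ permits wide angles.

The use of $\Omega$ goes back to Ladyzhenskaya and Ukhovskii–Yudovich [7, 8]. Pairing vorticity estimates with weighted Lebesgue norms of the swirl is also a known device [4, 9]. Our weighted elliptic estimates are in the spirit of Kondrat'ev [10]. Truncating the vertex and using angular Poincaré inequalities follow [1], but we impose a different condition on the inner sphere, namely $\Gamma=0$.

## 2. Elliptic estimates on truncated cones

We first prove the last sentence of Theorem 2. We have $(\kappa+\frac12)^2>(\pi/|J|)^2+\frac34$, and the right side is at least $\frac{25}4$ when $|J|\le2\pi/\sqrt{22}$.

Next let $J=(a_1,a_2)$ with $0<a_1<a_2\le\pi/2$. The function $g=\sin^{3/2}\phi\cos\phi$ solves $-g''+\frac{3}{4\sin^2\phi}g=\frac{25}4g$. If $e>0$ is the first eigenfunction, then
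$$\big((\kappa+\tfrac12)^2-\tfrac{25}4\big)\int_Jeg=e'(a_1)g(a_1)-e'(a_2)g(a_2)>0.$$
So $\kappa>2$ in both situations. From now on we assume $\kappa=\kappa(J)>2$.

### Notation

For integers $N\ge1$, set
$$D_N=D\cap\{\rho>e^{-N}\},\quad \sigma=\log\rho,\quad Q=(-N,0)\times J,\quad Q_j=(-j,1-j)\times J\quad(1\le j\le N).$$
Constants are independent of $N$ unless stated otherwise. In the symmetric case, all fields on $D_N$ are symmetric and we integrate over the upper half only.

Write $\partial=(\partial_\sigma,\partial_\phi)$. Then $|\partial f|=\rho|\nabla f|$ and $dx=2\pi\rho^3\sin\phi\,d\sigma\,d\phi$. Norms on $Q$ and $Q_j$ use $d\sigma\,d\phi$, while $\|\cdot\|_q$ uses $dx$. Put $S=\min_{\bar J}\sin\phi$ and
$$d\nu_k=r^{-2}\rho^{-k-1}dx=2\pi e^{-k\sigma}\frac{d\sigma\,d\phi}{\sin\phi}.$$
The operators $L_\pm=\Delta\pm\frac2r\partial_r$ satisfy
$$\rho^2L_+=\partial_\sigma^2+3\partial_\sigma+\partial_\phi^2+3\cot\phi\,\partial_\phi,\qquad \rho^2L_-=\partial_\sigma^2-\partial_\sigma+\partial_\phi^2-\cot\phi\,\partial_\phi .$$
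Hence, whenever $g\,\partial_n\Gamma=0$ on $\partial Q$,
$$-\int g\,\rho^2L_-\Gamma\,d\nu_k=\int\big(\partial g\cdot\partial\Gamma-(k-1)g\,\Gamma_\sigma\big)\,d\nu_k.\tag{2.1}$$

Decompose $v=b+v_\theta e_\theta$, and put
$$\Gamma=rv_\theta,\qquad\zeta=\omega_\theta,\qquad\Omega=\zeta/r,\qquad s=\rho^3\Omega,\qquad U=\rho|b|.$$
Then
$$\omega=\zeta e_\theta+r^{-1}\nabla\Gamma\times e_\theta,\qquad \Delta v=-\operatorname{curl}(\zeta e_\theta)+r^{-1}(L_-\Gamma)e_\theta.\tag{2.2}$$
Both sums are pointwise orthogonal. The condition $\omega\times n=0$ means $\zeta=\partial_n\Gamma=0$. In the symmetric case, $\zeta$, $\Gamma$ and $b\cdot n$ vanish on the equator.

We use two one-dimensional inequalities. If $k>0$ and $w(-N)=0$, then
$$\frac{k^2}4\int_{-N}^0w^2e^{-k\sigma}d\sigma\le\int_{-N}^0w_\sigma^2e^{-k\sigma}d\sigma.\tag{2.3}$$
This follows from $k\int w^2e^{-k\sigma}+w(0)^2=2\int ww_\sigma e^{-k\sigma}$.

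In the symmetric case, if $w(\pi/2)=0$, the Poincaré inequality and $\cos\alpha\le\sin\phi\le1$ give
$$\int_J\frac{w_\phi^2}{\sin\phi}\,d\phi\ge\lambda_1\int_J\frac{w^2}{\sin\phi}\,d\phi,\qquad\lambda_1=\Big(\frac{\pi}{2\alpha}\Big)^2\cos\alpha.\tag{2.4}$$
In the general case we set $\lambda_1=0$.

### The meridional field

For $\zeta\in L^2$, let $\psi\in H^1_0(Q)$ solve $-L_-\psi=r\zeta$, and put $b[\zeta]=\operatorname{curl}(\psi e_\theta/r)$. Since $Q$ is a rectangle, this is the unique meridional, divergence-free, tangent field with curl $\zeta e_\theta$.

Fix $0\le\beta<\kappa$ and write $\psi=\rho^{\beta+1}(\sin\phi)^{1/2}u$. Direct computation gives
$$\mathcal Pu:=-u_{\sigma\sigma}-u_{\phi\phi}-(2\beta+1)u_\sigma+Vu=f,\tag{2.5}$$
where
$$V=\frac3{4\sin^2\phi}-(\beta+\tfrac12)^2,\qquad f=\rho^{-\beta}(\sin\phi)^{3/2}s.$$
For $b=b[\zeta]$ we also have
$$\rho^{-\beta}U=(\sin\phi)^{-1/2}\big|\partial u+(\beta+1,\tfrac12\cot\phi)\,u\big|.\tag{2.6}$$

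**Lemma 4.** *Let $h\in H_0^1(J)$ solve $-h''+Vh=1$, and let $h_*=\max h$. For $1<q<\infty$,*
$$\|u\|_{L^q(Q)}\le h_*\|f\|_{L^q(Q)},\qquad\|u\|_{W^{2,q}(Q)}\le C\|f\|_{L^q(Q)}.$$
*If $f\in H_0^1(Q)$, then $\|u\|_{H^3(Q)}\le C\|f\|_{H^1(Q)}$.*

*Proof.* Since $\beta<\kappa$, the operator $-\partial_\phi^2+V$ is coercive on $H_0^1(J)$, so $h\ge0$. Likewise $\mathcal P$ and its adjoint are coercive on $H^1_0(Q)$, so both obey the weak maximum principle. Both map $h$ to $1$. Their Dirichlet inverses therefore have norm at most $h_*$ on $L^\infty$. Duality and interpolation give the first estimate.

The function $w=e^{(\beta+1/2)\sigma}u$ vanishes on $\partial Q$ and solves
$$-w_{\sigma\sigma}-w_{\phi\phi}=e^{(\beta+1/2)\sigma}f-\frac{3w}{4\sin^2\phi}.$$
Reflect $w$ and the right side oddly across the sides of $Q$. Interior estimates for the Laplacian bound $\|u\|_{W^{2,q}(Q_j)}$ by the $L^q$ norms of $f$ and $u$ on $Q_j$ and its neighbours, uniformly in $j$. Summing $q$-th powers proves the second estimate.

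If $f\in H^1_0$, the reflected right side is in $H^1$. The same argument with interior $H^3$ estimates proves the third. ∎

We have $|\nabla^ib|\le C\rho^{\beta-1-i}\sum_{l\le i+1}|\partial^lu|$. Taking $(\beta,q)=(\frac12,2),(\frac54,4),(\frac32,2)$ in turn, and using $W^{2,4}(Q_j)\subset W^{1,\infty}(Q_j)$, gives
$$\|b\|_{H^1}\le C\|\zeta\|_2,\qquad\|b\|_\infty\le C\|\zeta\|_4,\qquad\|\nabla^2b\|_2\le C\|\operatorname{curl}(\zeta e_\theta)\|_2.\tag{2.7}$$
The last estimate is for $\zeta\in H_0^1$, for which $\|\operatorname{curl}(\zeta e_\theta)\|_2^2=\|\nabla\zeta\|_2^2+\|\zeta/r\|_2^2$.

### The full field

Let $\mathcal V_N$ be the space of axisymmetric, divergence-free, tangent fields in $H^1(D_N)$ with $\Gamma=0$ on the inner sphere $\rho=e^{-N}$. Let $\mathcal W_N$ consist of those $v\in\mathcal V_N\cap H^2$ with $\zeta=0$ on all of $\partial D_N$ and $\partial_n\Gamma=0$ off the inner sphere.

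**Lemma 5.** *For $v\in\mathcal V_N$ we have $\|v\|_{H^1}\le C\|\omega\|_2$. For $v\in\mathcal W_N$ we have*
$$\|\rho\nabla^2v\|_2\le C(\|\Delta v\|_2+\|\omega\|_2).$$
*In the symmetric case with $\alpha\le\pi/3$, also $\|\nabla^2v\|_2\le C\|\Delta v\|_2$.*

*Proof.* By (2.2) and (2.7), it suffices to treat $v=\Gamma e_\theta/r$. For this field,
$$\|\omega\|_2^2=\int|\partial\Gamma|^2d\nu_1,\qquad\|\Delta v\|_2^2=\int|\rho^2L_-\Gamma|^2d\nu_3,\qquad|\nabla^iv|\le C\rho^{-1-i}\sum_{l\le i}|\partial^l\Gamma|.$$
The first claim follows from (2.3) with $k=1$.

Next write $\Gamma_{\sigma\sigma}+\Gamma_{\phi\phi}=\rho^2L_-\Gamma+\Gamma_\sigma+\cot\phi\,\Gamma_\phi$. Reflect evenly across the Neumann sides and oddly across the Dirichlet sides. Interior estimates, summation over $j$ and (2.3) give
$$\sum_{l\le2}\int|\partial^l\Gamma|^2d\nu_k\le C\int\big(|\rho^2L_-\Gamma|^2+|\partial\Gamma|^2\big)d\nu_k.\tag{2.8}$$
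With $k=1$ this proves the second claim, because $\nu_1\le\nu_3$.

In the symmetric case with $\alpha\le\pi/3$ we have $\lambda_1\ge9/8$. By (2.1) and (2.4),
$$\big(1-\sqrt{8/9}\big)\int|\partial\Gamma|^2d\nu_3\le-\int\Gamma\,\rho^2L_-\Gamma\,d\nu_3.$$
Hence $\int|\partial\Gamma|^2d\nu_3\le C\|\Delta v\|_2^2$, and (2.8) with $k=3$ proves the last claim. ∎

## 3. The approximate solutions

Let $\mathcal H_N$ be the $L^2$ closure of $\mathcal V_N$. Let $\mathcal L$ be the self-adjoint operator on $\mathcal H_N$ defined by the form $\int\operatorname{curl}v\cdot\operatorname{curl}w$ on $\mathcal V_N$. By Lemma 5 it is positive with compact inverse.

Its domain is $\mathcal W_N$, and $\mathcal L=-\Delta$ there. To see this, note that the form decouples into a meridional part and a swirl part. A meridional $F\in\mathcal H_N$ equals $\operatorname{curl}(\zeta e_\theta)$ for some $\zeta\in H^1_0$, and then $\mathcal L^{-1}F=b[\zeta]\in H^2$. The swirl part is the mixed Dirichlet–Neumann problem for $L_-$, whose weak solutions lie in $H^2$ by the reflection used for (2.8).

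Let $\chi_N=\min\{1,(\sigma+N)_+\}$, and take the datum
$$v_0^N=b[\omega_{0,\theta}|_{D_N}]+\chi_Nv_{0,\theta}e_\theta\in\mathcal V_N.$$
Since $|v_{0,\theta}|/r\le|\nabla v_0|$, we have $\|\operatorname{curl}v_0^N\|_2\le C\|v_0\|_{H^1}$.

Moreover $\|v_0^N-v_0\|_{L^2(D_N)}\to0$. This is clear for the swirl part. For the meridional part, let $\psi_0$ be the stream function of $b_0$ that vanishes on $\partial D$. The field $b_0^N$ is the $L^2(D_N)$ projection of $b_0$ onto the fields with stream function in $H^1_0(Q)$. Comparing with the stream function $\chi_N\psi_0$, and using Poincaré's inequality in $\phi$, gives
$$\|b_0^N-b_0\|_{L^2(D_N)}\le C\|b_0\|_{L^2(D\cap\{\rho<e^{1-N}\})}\to0.$$

The domain $D_N$ stays away from the axis. Axisymmetric functions on it therefore satisfy the two-dimensional inequality $\|g\|_4^2\le C_N\|g\|_2\|g\|_{H^1}$. Consequently
$$\|v\cdot\nabla v\|_2\le C_N\|v\|_2^{1/2}\|v\|_{H^1}\|\mathcal Lv\|_2^{1/2}.$$
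The standard two-dimensional Galerkin argument [11, Ch. III, §3] now gives a unique global solution of $\partial_tv+\mathcal Lv=-\mathbb P(v\cdot\nabla v)$ with datum $v_0^N$. Here $\mathbb P$ is the orthogonal projection onto $\mathcal H_N$. For every $T$,
$$v=v^N\in C([0,T];\mathcal V_N)\cap L^2(0,T;\mathcal W_N)\cap H^1(0,T;\mathcal H_N).$$

Our fields are those invariant under a compact group of rotations of $D_N$; being symmetric means invariance under the half-turn about the $x_1$-axis. Averaging test fields over this group shows that $\partial_tv+v\cdot\nabla v-\Delta v$ is a gradient. So $v$ solves the Navier–Stokes equations in $D_N$, and
$$\partial_t\Gamma+b\cdot\nabla\Gamma=L_-\Gamma,\qquad\partial_t\Omega+b\cdot\nabla\Omega=L_+\Omega+\partial_z(\Gamma^2/r^4).\tag{3.1}$$
Locally in time we have
$$b\in L^2_tL^\infty_x,\qquad\Gamma\in L^2_tH^2_x\cap H^1_tL^2_x,\qquad\Omega\in L^2_tH^1_0\cap H^1_tH^{-1}.$$

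**Comparison principle.** Let $w\in L^2_tH^2_x\cap H^1_tL^2_x$ satisfy $\partial_tw+b\cdot\nabla w\le L_-w$ on $Q$ or on a subrectangle. Suppose $w\le0$ initially, and that on each side either $w\le0$ or $\partial_nw\le0$. Then $w\le0$. This follows by testing with $w_+/r^2$, using $L_-w=r^2\operatorname{div}(r^{-2}\nabla w)$, and applying Gronwall's inequality.

In particular, if $\|rv_{0,\theta}\|_\infty\le M$, then $\gamma:=\Gamma/M$ satisfies $|\gamma|\le1$ for all time.

## 4. The Lyapunov functional

**Lemma 6.** *Let $m\ge4$ be even, let $1\le k<m$, and put $w=\gamma^{m/2}$. Then*
$$\frac d{dt}\int w^2\rho^2d\nu_k+4\Big(\frac1k-\frac1m\Big)\int w_\sigma^2\,d\nu_k+4\Big(1-\frac1m\Big)\int w_\phi^2\,d\nu_k\le K_k\int Uw^2d\nu_k,$$
*where $K_k=\max_{\bar J}\sqrt{(k+1)^2+4\cot^2\phi}$.*

*Proof.* Test the equation for $\gamma$ with $m\gamma^{m-1}W$, where $W=r^{-2}\rho^{1-k}$. The transport term contributes $\int w^2\,b\cdot\nabla W\,dx$, and $\rho|\nabla W|\le K_kW$. By (2.1), the diffusion term contributes
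$$-4\Big(1-\frac1m\Big)\int|\partial w|^2d\nu_k+2(k-1)\int ww_\sigma\,d\nu_k.$$
By Cauchy–Schwarz and (2.3), the last term is at most $4(1-\frac1k)\int w_\sigma^2\,d\nu_k$. ∎

Since $\kappa>2$, we can fix $p\in(1,\frac43]$ with $3-\frac1p<\kappa$. For the rest of this section, set
$$k=3p-1\in(2,3],\qquad p'=\frac p{p-1},\qquad d\mu=\rho^{-3p-2}dx=2\pi e^{-k\sigma}\sin\phi\,d\sigma\,d\phi.$$
Thus $d\mu=\sin^2\phi\,d\nu_k$. Apply Lemma 4 and (2.6) with $\beta=k/q<\kappa$. This gives a constant $A$ such that every field $b[\zeta]$ satisfies
$$\|U\|_{L^q(\mu)}\le A\|s\|_{L^q(\mu)}\qquad\text{for }q=p\text{ and }q=2.\tag{4.1}$$

Define
$$\Phi(y)=\begin{cases}y^2,&|y|\le1,\\ \big(1+\frac2p(|y|-1)\big)^p,&|y|\ge1.\end{cases}$$
Then $\Phi\in C^{1,1}$. Direct calculation on the two ranges gives
$$
\begin{gathered}
\min(y^2,|y|^p)\le\Phi\le4|y|^p,\qquad|\Phi'|\le2\Phi^{1/2},\qquad0\le\Phi''\le2,\\
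\Phi\Phi''\ge\tfrac{p-1}p(\Phi')^2,\qquad y\Phi'-p\Phi=(2-p)\min(\Phi,\Phi^{1/p'}).
\end{gathered}\tag{4.2}
$$

For a parameter $\eta>0$, put $\delta=\eta/A$ and $y=s/\delta$. Define
$$X=\int\Phi(y)\rho^2d\mu,\qquad Y=\int\gamma^4\rho^2d\nu_k,$$
$$\mathcal X=\int\Phi(y)\,d\mu,\qquad\mathcal Y=\int\gamma^4d\nu_k,\qquad\mathcal G=\int\Phi''(y)|\partial y|^2d\mu.$$

Let $\lambda_0\ge0$ satisfy $\int_Jw_\phi^2\sin\phi\ge\lambda_0\int_Jw^2\sin\phi$ for all $w\in H^1_0(J)$. By (4.2) and (2.3),
$$\mathcal G\ge\frac{4(p-1)}p\int\big|\partial\big(\Phi(y)^{1/2}\big)\big|^2d\mu\ge\Lambda\mathcal X,\qquad\Lambda:=\frac{p-1}p(k^2+4\lambda_0).\tag{4.3}$$
Since $k=3p-1$, we have
$$(k-1)(k-2)=\frac{p-1}{p}(k^2-1)<\Lambda.\tag{4.4}$$
Finally, set
$$c_1=1-\frac{(k-1)(k-2)+6(2-p)\eta}{\Lambda},\qquad c_2=k-\frac{k^2}4+3\lambda_1-\frac{K_k\eta}{S^2},\qquad c_3=\frac{K_k\eta}{S^2\Lambda}.$$

**Proposition 7.** *Suppose that $c_1,c_2>0$ and*
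$$M^2\le\frac{\eta\,S^3\,c_1\sqrt{c_2/c_3}}{A\big(\sqrt2+6(p-1)\Lambda^{-1/2}\big)}.\tag{4.5}$$
*Then $X+\frac{c_1}{2c_3}Y$ is nonincreasing in time.*

By (4.4) and $k<4$, both $c_1$ and $c_2$ are positive for small $\eta$. Thus (4.5) defines the threshold $M$ of Theorem 2. It depends neither on $N$ nor on the data.

*Proof.* **Step 1: the drift.** Split $s=s\mathbf 1_{|y|\le1}+s\mathbf 1_{|y|>1}$, and split $\mathcal X=\mathcal X_1+\mathcal X_2$ accordingly. Apply (4.1) with $q=2$ to the first piece and with $q=p$ to the second. For any $g\ge0$, (4.2) and Hölder's inequality give
$$\int gU\,d\mu\le\eta\Big(\mathcal X_1^{1/2}\|g\|_{L^2(\mu)}+\mathcal X_2^{1/p}\|g\|_{L^{p'}(\mu)}\Big).$$
If $g=\min(\Phi,\Phi^{1/p'})$, then both $g^2$ and $g^{p'}$ are at most $\Phi$. If $g=\gamma^4$, both are at most $\gamma^4$. Using Young's inequality in the second case, we obtain
$$\int\min(\Phi,\Phi^{1/p'})\,U\,d\mu\le2\eta\mathcal X,\qquad\int\gamma^4U\,d\mu\le\eta(\mathcal X+\mathcal Y).\tag{4.6}$$

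**Step 2: the swirl.** Lemma 6 with $m=4$, together with (2.3), (2.4) and (4.6), gives
$$Y'+\Big(k-\frac{k^2}4+3\lambda_1\Big)\mathcal Y\le\frac{K_k\eta}{S^2}(\mathcal X+\mathcal Y).$$
By (4.3),
$$Y'\le-c_2\mathcal Y+c_3\mathcal G.\tag{4.7}$$

**Step 3: the vorticity.** By (3.1),
$$\partial_ty+b\cdot\nabla y=\frac{3v_\rho}\rho y+\frac1{\rho^2}\big(y_{\sigma\sigma}-3y_\sigma+y_{\phi\phi}+3\cot\phi\,y_\phi\big)+\frac{\rho^3}\delta\,\partial_z\frac{\Gamma^2}{r^4}.$$
Test with $\Phi'(y)\rho^{-3p}$. This function lies in $L^2_tH^1_0$, and the chain rule in time applies, because $\Phi'$ is Lipschitz and $\Phi'(0)=0$.

By (4.2) and (4.6), the two terms containing $b$ contribute
$$3\int(y\Phi'-p\Phi)\,\rho v_\rho\,d\mu\le6(2-p)\eta\,\mathcal X.$$

Since $\Phi(y)=0$ on $\partial Q$, the diffusion contributes
$$-\mathcal G+\int\big((k-3)\,\partial_\sigma\Phi(y)+2\cot\phi\;\partial_\phi\Phi(y)\big)d\mu=-\mathcal G+(k-1)(k-2)\mathcal X.$$

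After integration by parts in $z$, the forcing contributes at most
$$\frac{M^2}\delta\int\frac{\gamma^2}{\sin^4\phi}\big(\Phi''|\partial y|+3(p-1)|\Phi'|\big)d\mu\le\frac{M^2}{\delta S^3}\,\mathcal Y^{1/2}\Big(\sqrt{2\mathcal G}+6(p-1)\mathcal X^{1/2}\Big).$$
Combining these three estimates with (4.3) and (4.5) gives
$$X'\le-c_1\mathcal G+c_1\sqrt{c_2/c_3}\,\sqrt{\mathcal G\mathcal Y}.$$

**Step 4.** Adding $\frac{c_1}{2c_3}$ times (4.7), we conclude that
$$\Big(X+\frac{c_1}{2c_3}Y\Big)'\le-\frac{c_1}2\Big(\sqrt{\mathcal G}-\sqrt{c_2\mathcal Y/c_3}\Big)^2\le0.\qquad∎$$

## 5. Uniform boundedness

Assume the hypotheses of Proposition 7. Constants may now depend on the norms of $v_0$, but not on $N$ or $t$.

Since $1/r\in L^2(D)$ and $p\le4/3$, Hölder's inequality gives
$$X(0)\le C\|\omega_{0,\theta}/r\|_p^p\le C\|\omega_{0,\theta}\|_4^p.$$
Also $Y(0)\le C\|v_{0,\theta}\|_\infty^4$. Therefore $X(t)\le C$ for all $t$.

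**Step 1: the drift is small near the vertex.** The bound on $X$ gives $\int_{Q_j}\Phi(y)\le Ce^{-3(p-1)j}$. Since $|y|^p\le\Phi+\Phi^{p/2}$,
$$\|s\|_{L^p(Q_j)}\le Ce^{-3(p-1)j/2}.\tag{5.1}$$
Thus $\|\rho^{1-p}s\|_{L^p(Q)}\le C$. Lemma 4 and (2.6), with $\beta=p-1$, yield $\|U\|_{L^p(Q_j)}\le Ce^{-(p-1)j}$.

It follows that for each $\varepsilon>0$ and $\ell\in\mathbb R$ there are $j_0$ and $C$ such that, for all $w\in H^1(Q)$,
$$\int_QUw^2e^{\ell\sigma}\le\varepsilon\int_Q\big(|\partial w|^2+w^2\big)e^{\ell\sigma}+C\sum_{j\le j_0}\Big(\int_{Q_j}|w|^{p/2}\Big)^{4/p}.\tag{5.2}$$
Indeed, $\int_{Q_j}Uw^2\le Ce^{-(p-1)j}\|w\|_{L^{2p'}(Q_j)}^2$. For large $j$, use the two-dimensional embedding $H^1\subset L^{2p'}$. For the remaining $j$, interpolate $L^{2p'}$ between $L^{p/2}$ and $L^{4p'}$, and then use $H^1\subset L^{4p'}$ and Young's inequality.

**Step 2: $b$ is bounded.** Put $Z=\int\gamma^8\rho^2d\nu_7$. Apply Lemma 6 with $m=8$ and $k=7$. Then use (2.3), and (5.2) with $w=\gamma^4\le1$ and $\ell=-7$. We get
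$$Z'+c\int\gamma^8d\nu_7\le C.\tag{5.3}$$

The azimuthal vorticity solves
$$\partial_t\zeta+b\cdot\nabla\zeta=(\Delta-r^{-2})\zeta+\frac{v_r}r\zeta+\partial_z(\Gamma^2/r^3).$$
Testing with $4\zeta^3$ gives, with all integrals taken against $dx$,
$$\frac d{dt}\int\zeta^4+3\int|\nabla\zeta^2|^2+4\int\frac{\zeta^4}{r^2}=4\int\frac{v_r}r\zeta^4-6\int\frac{\Gamma^2}{r^3}\,\zeta\,\partial_z\zeta^2.$$
To justify this for fixed $N$, first test with $\zeta\min(\zeta^2,R)$. Since $b\in L^2_tL^\infty_x$ and $\Gamma$ is bounded, Gronwall's inequality gives $\zeta^2\in L^\infty_tL^2_x\cap L^2_tH^1_x$ locally in time. We may then let $R\to\infty$.

The last term on the right is at most
$$\int|\nabla\zeta^2|^2+\int\frac{\zeta^4}{r^2}+C\int\frac{\Gamma^8}{r^{10}}.$$
For the first term on the right, use (5.2) with $w=\zeta^2$ and $\ell=1$. The finite sum in (5.2) is bounded by (5.1). We obtain
$$\frac d{dt}\int\zeta^4dx+\int\frac{\zeta^4}{r^2}dx\le C+C\int\gamma^8d\nu_7.$$

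Add a large multiple of (5.3). Since $r,\rho\le1$, the quantity $E=\|\zeta\|_4^4+C'Z$ satisfies $E'+cE\le C$. Moreover
$$E(0)\le\|\omega_{0,\theta}\|_4^4+C\|v_{0,\theta}\|_\infty^8.$$
Hence $\|\zeta(t)\|_4\le C$. By (2.7), $|b|\le B$ for some $B>0$ independent of $N$ and $t$.

**Step 3: $v_\theta$ is bounded.** Let
$$\bar\Gamma(\rho)=\|v_{0,\theta}\|_\infty\frac{1-e^{-B\rho}}{1-e^{-B}}.$$
Then $b\cdot\nabla\bar\Gamma-L_-\bar\Gamma=(v_\rho+B)\bar\Gamma'\ge0$. We have $\bar\Gamma\ge0$ on the Dirichlet sides and $\partial_n\bar\Gamma\ge0$ on the Neumann sides. By concavity, $\bar\Gamma\ge\rho\|v_{0,\theta}\|_\infty\ge|\Gamma(\cdot,0)|$. The comparison principle gives $|\Gamma|\le\bar\Gamma\le C\rho$. Since $r\ge S\rho$,
$$\|v^N\|_{L^\infty(D_N\times(0,\infty))}\le C.\tag{5.4}$$

## 6. Proof of Theorem 2

**Existence.** The energy identity for $v^N$ gives $\int_0^\infty\|\omega^N\|_2^2\,dt\le C$. Taking the squared $L^2$ norm of $\partial_tv^N+\mathcal Lv^N=-\mathbb P(\omega^N\times v^N)$ gives
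$$\|\partial_tv^N\|_2^2+\|\Delta v^N\|_2^2+\frac d{dt}\|\omega^N\|_2^2\le\|v^N\|_\infty^2\|\omega^N\|_2^2.$$
With (5.4) and Lemma 5, this bounds all the velocity norms in (1.2) on $D_N$, uniformly in $N$. In the symmetric case with $\alpha\le\pi/3$, it also bounds $\nabla^2v^N$ in $L^2_{t,x}$. The equation then bounds $\nabla P^N$.

Normalize $P^N$ to have mean zero on $D_1=D\cap\{\rho>e^{-1}\}$. Hardy's inequality along rays gives
$$\|g/\rho\|_2\le C\big(\|\nabla g\|_2+\|g\|_{L^2(D_1)}\big)\tag{6.1}$$
on $D$, and uniformly on $D_N$. Together with Poincaré's inequality on $D_1$, this bounds $P^N$ in $L^2_{t,x}$.

By the Aubin–Lions lemma and a diagonal argument, a subsequence has the following properties for all integers $l\geq 1$ and all $T$:

- $v^N$ converges strongly in $C([0,T];L^2(D_l))$ and weakly in $L^2(0,T;H^2(D_l))$;
- $P^N$ converges weakly in $L^2(0,T;H^1(D_l))$.

The equations, the initial datum and the boundary conditions on $\partial D$ pass to the limit. The bounds pass to the limit by lower semicontinuity, and symmetry is preserved.

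**Uniqueness and the energy identity.** Let $\tilde v$ be any strong solution with datum $v_0$, and let $w=\tilde v-v$. Then
$$\partial_tw+\operatorname{curl}\operatorname{curl}w+\tilde\omega\times w+(\operatorname{curl}w)\times v+\nabla\Pi=0,$$
where $\Pi=\tilde P-P+\frac12(|\tilde v|^2-|v|^2)$. The domain $D$ satisfies the cone condition, so $H^1(D)\subset L^6(D)$. Hence $\Pi\in L^2(D)$ for almost every $t$.

At such a time, multiply by $\chi_Nw$ and integrate by parts. The boundary terms vanish. The terms containing $\nabla\chi_N$ are bounded by
$$C\|w/\rho\|_2\,\big\||\operatorname{curl}w|+|\Pi|\big\|_{L^2(D\cap\{\rho<e^{1-N}\})},$$
which tends to zero because $w/\rho\in L^2$ by (6.1). Therefore
$$\frac12\frac d{dt}\|w\|_2^2+\|\operatorname{curl}w\|_2^2\le\|v\|_\infty\|\operatorname{curl}w\|_2\|w\|_2.$$
Gronwall's inequality gives $w=0$. The same cutoff argument applied to $v$ itself gives (1.3).

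This proves Theorem 2. It also proves parts (a) and (b) of Theorem 1, with the stated symmetry and $H^2$ bound. ∎

## 7. The explicit thresholds

To prove parts (c) and (d) of Theorem 1, it suffices to verify the hypotheses of Proposition 7 with the stated values of $M$.

Let $\tau=6\alpha/\pi\le1$. Since $(\kappa+\frac12)^2>9$, we have $\kappa>9/4$. We may therefore take $p=4/3$ and $k=3$. On $J$ we have $\sin^2\phi\ge3/4$ and $\cot^2\phi\le1/3$.

For $w=(\sin\phi)^{-1/2}g\in H^1_0(J)$,
$$\int_Jw_\phi^2\sin\phi\,d\phi=\int_J\Big[g_\phi^2-\Big(\frac14+\frac1{4\sin^2\phi}\Big)g^2\Big]d\phi.$$
So we can take $\lambda_0=(\pi/|J|)^2-\frac7{12}$. This gives
$$\Lambda=\tfrac94+\lambda_0\ge(\pi/|J|)^2\ge9,\qquad\frac{K_3}{S^2}\le5.6,\qquad\frac{\sqrt2+2\Lambda^{-1/2}}{S^3}\le3.21.$$
Thus (4.5) holds as soon as
$$M^2\le\frac{\eta\,c_1\sqrt{c_2/c_3}}{3.21\,A}.\tag{7.1}$$
The constants here satisfy
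$$c_1=1-\frac{2+4\eta}\Lambda,\qquad c_2\ge\frac34+3\lambda_1-5.6\eta,\qquad c_3\le\frac{5.6\eta}\Lambda.$$

**The constant $A$.** The two cases of (4.1) are $(q,\beta)=(\frac43,\frac94)$ and $(2,\frac32)$. In both, $V\ge-a^2$ with $a^2=109/16$. Note that $a|J|/2<1.37<\pi/2$. If $\phi_0$ is the midpoint of $J$, then
$$a^{-2}\Big(\frac{\cos a(\phi-\phi_0)}{\cos(a|J|/2)}-1\Big)$$
is a nonnegative supersolution of the problem defining $h$. Hence
$$h_*\le\bar h:=a^{-2}\big(\sec(a|J|/2)-1\big).$$

Test (2.5) with $u(u^2+\varepsilon)^{(q-2)/2}$ and let $\varepsilon\to0$. This gives
$$(q-1)\int_{\{u\ne0\}}|u|^{q-2}|\partial u|^2\le\|f\|_{L^q(Q)}\|u\|_{L^q(Q)}^{q-1}+a^2\|u\|_{L^q(Q)}^q.$$
Since $\frac43\le q\le2$, Hölder's inequality and Lemma 4 yield
$$\|\partial u\|_{L^q(Q)}^2\le\|u\|_{L^q(Q)}^{2-q}\int_{\{u\ne0\}}|u|^{q-2}|\partial u|^2\le3(\bar h+a^2\bar h^2)\|f\|_{L^q(Q)}^2.$$
In (2.6) we have $|(\beta+1,\frac12\cot\phi)|\le3.27$. Passing to the measure $\mu$ introduces the factors $(\sin\phi)^{1/q-1/2}$ and $(\sin\phi)^{3/2-1/q}$, both at most $1$. So (4.1) holds for any
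$$A\ge\sqrt{3(\bar h+a^2\bar h^2)}+3.27\,\bar h.$$
The Taylor coefficients of $\sec x-1$ are nonnegative, so $\bar h/\tau^2$ is largest at $\tau=1$.

**Part (c).** Here $|J|=\pi\tau/3$ and $\Lambda\ge9/\tau^2$. Since $\sec(a\pi/6)<4.94$, we have $\bar h\le0.58\tau^2$, and we can take $A=5\tau$.

Choose $\eta=1/15$. Then $c_1\ge0.748$, $c_2\ge3/8$ and $c_3\le\tau^2/24$. The right side of (7.1) is at least
$$\frac{0.748\cdot3}{15\cdot3.21\cdot5\,\tau^2}>\frac{0.0093}{\tau^2}>\frac{0.09}{\pi^2\tau^2}=\Big(\frac1{20\alpha}\Big)^2.$$

**Part (d).** Here $|J|=\pi\tau/6$, $\Lambda\ge36/\tau^2$ and $3\lambda_1\ge23/\tau^2$. Since $\sec(a\pi/12)<1.29$, we have $\bar h\le0.043\tau^2$, and we can take $A=0.55\tau$.

Choose $\eta=2/\tau^2$. Then $c_1\ge0.72$, $c_2\ge11.8/\tau^2$ and $c_3\le11.2/36$. The right side of (7.1) is at least
$$\frac{2\cdot0.72\cdot6}{3.21\cdot0.55\,\tau^4}>\frac{4.8}{\tau^4}>\frac{324}{\pi^4\tau^4}=\Big(\frac1{2\alpha^2}\Big)^2.$$
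This completes the proof of Theorem 1. ∎

## 8. Proof of Theorem 3

By comparison, $\Gamma^N\ge0$. Choose $\ell<1$ and a nonzero, nonnegative $w_0\in C_c^\infty(0,\ell)$ such that $w_0(\rho-e^{-N})\le g(\rho)$ for all large $N$. With $B$ as in Section 5, let $w(\xi,t)$ be the classical solution of
$$w_t=w_{\xi\xi}-B|w_\xi|\quad(0<\xi<\ell),\qquad w(0,t)=w(\ell,t)=0,\qquad w(\cdot,0)=w_0.$$
It exists globally because the nonlinearity is Lipschitz. It also solves a linear equation with the bounded drift $B\operatorname{sgn}w_\xi$. The strong maximum principle and Hopf's lemma therefore give $w_\xi(0,t)>0$ for every $t>0$.

Since $|b^N|\le B$, the function $w(\rho-e^{-N},t)$ is a subsolution of the equation for $\Gamma^N$ on $e^{-N}<\rho<\ell+e^{-N}$. It vanishes on the two spheres and has zero normal derivative on the cones. By comparison it lies below $\Gamma^N$. Letting $N\to\infty$ gives $\Gamma\ge w(\rho,t)$ for $\rho<\ell$.

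Hence, for each $t>0$, we have $v_\theta\ge c(t)>0$ near the vertex. There
$$\frac{|\nabla v|}{\rho}\ge\frac{|v_\theta|}{r\rho}\ge\frac{c(t)}{\rho^2},$$
which is not square integrable. By (6.1) applied to $\nabla v$, it follows that $v(t)\notin H^2(D)$. The last assertion of the theorem follows from uniqueness. ∎
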